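\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bt}{\mathbf t}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\e}{\mathrm e}
\newcommand{\sfe}{\mathsf e}
\newcommand{\con}{\leftrightarrow}

\title{Ornstein--Zernike asymptotics for disordered ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

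\begin{document}
\maketitle

\begin{abstract}
We prove almost sure Ornstein--Zernike asymptotics for the two-point function of weakly disordered Ising, Potts and random-cluster ferromagnets, in all dimensions $d\ge4$ and at all temperatures above the critical one. The disorder average obeys the Ornstein--Zernike law in all dimensions $d\ge2$. For $d\le3$ the quenched function is exponentially smaller than its average.
\end{abstract}

\section{Introduction and Results}

Ornstein and Zernike predicted that, away from criticality, pair correlations decay like $|x|^{-(d-1)/2}\e^{-\xi(x)}$. For translation invariant models on $\Z^d$ this is now a theorem at all temperatures above the critical one: see \cite{CI} for percolation, \cite{CIV03} for the Ising model, and \cite{CIV08} together with \cite{DRT} for Potts and random-cluster models. The survey \cite{OVs} gives the history. Recent work covers infinite-range interactions \cite{AOV}, the planar near-critical regime \cite{DM}, finite supercritical clusters \cite{AK} and analyticity in the temperature \cite{DG}.

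Much less is known when the coupling constants are random. There are then two correlation lengths \cite{DH}. The \emph{average} one describes the mean of the two-point function, and was studied rigorously in \cite{CCFS}. The \emph{typical} one describes a single sample. The high temperature series suggests that the two-point function behaves like the partition function of a directed polymer with $d-1$ transverse dimensions \cite{Kardar}. One therefore expects the two lengths to differ for $d\le3$, and the Ornstein--Zernike law to survive weak disorder, with a random amplitude, for $d\ge4$.

In this paper we prove these predictions. The main idea comes from the work of Ioffe and Velenik on stretched polymers \cite{IV13}. One cuts the random object into irreducible pieces, expands the quenched renewal equation around the averaged one, and controls the expansion by martingale-type bounds along a filtration of half-spaces. Two obstacles have to be removed before this can be done for a spin system:
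\begin{itemize}
\item The weight of a cluster does not factorise over its pieces, and it depends on all the couplings of the lattice.
\item The method takes an Ornstein--Zernike theory of the averaged model as an input. This has to be built first, in the presence of arbitrarily large regions which may be locally ordered.
\end{itemize}

\subsection{Class of Models}

\noindent\textbf{Random-cluster measures.}
Fix $d\ge2$ and a real $q\ge1$, and let $\omega=(\omega_e)$ be non-negative weights on the nearest-neighbour edges of $\Z^d$. For a finite $B\subset\Z^d$, a configuration of the edges inside $B$ has weight $q^{\#\text{clusters}}\prod_{e\text{ open}}\omega_e$. We write $\phi^1_B$ for the wired measure, in which the inner boundary $\partial B$ counts as one vertex, and $\phi$ for the free infinite-volume measure. The quenched two-point function is
\[
G^\omega(u,x)=\phi(u\con x).
\]
For $q=2$ and $\omega_e=\e^{2\beta J_e}-1$, it is the correlation $\langle\sigma_u\sigma_x\rangle$ of the Ising model with couplings $J_e$. Other integers $q\ge 3$ give the Potts models.

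We freely use the following standard facts \cite{Gr}. These measures satisfy the FKG inequality and increase with $\omega$. Given the other edges, $e$ is closed with probability at least $(1+\omega_e)^{-1}$. Given the edges which are not inside $B$, the law in $B$ is dominated by $\phi^1_B$. Finally, if $D\subset B$ and $A$ is an increasing event determined by the edges touching $D$, then conditioning on the cluster of $\partial B$ gives
\begin{equation}\label{eq:screen}
\phi^1_B\bigl(A\cap\{D\not\con\partial B\}\bigr)\le\phi(A).
\end{equation}

\smallskip
\noindent\textbf{Random environment.}
The $\omega_e$ are i.i.d., with law $\P$. We write $\|\cdot\|_p$ for the norm of $\LL_p(\P)$, and $\bG(x)=\E G^\omega(0,x)$ for the averaged two-point function. Dilution, that is $\P(\omega_e=0)>0$, is allowed. The infinite cluster of $\{e:\omega_e>0\}$, which is a.s.\ unique or empty, is denoted by ${\rm Cl}_\infty$.

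\smallskip
\noindent\textbf{High temperature.}
Let $\Lambda_r(z)=(z+[-r,r]^d)\cap\Z^d$ and $\Lambda_r=\Lambda_r(0)$. Set ${\rm Cr}_r(z)=\{\Lambda_r(z)\con\partial\Lambda_{2r}(z)\}$. Let $\varepsilon_d>0$ be the small Peierls constant fixed in the proof of Lemma~\ref{lem:apriori}.

\begin{definition}
Let $K\ge1$. The law $\P$ is \emph{$K$-admissible} if $\omega_e\le K$ a.s., $\E\omega_e\ge1/K$, and
\begin{equation}\label{eq:H}
\E\,\phi^1_{\Lambda_{2b}}\bigl({\rm Cr}_b(0)\bigr)\le\varepsilon_d\qquad\text{for some integer }1\le b\le K.
\end{equation}
It is \emph{admissible} if this holds for some $K$.
\end{definition}

By Lemma~\ref{lem:apriori}, having \eqref{eq:H} for some $b$ is equivalent to exponential decay of $\E\phi^1_{\Lambda_r}(0\con\partial\Lambda_r)$. This is the averaged form of the assumption of \cite{CIV08}. For a constant weight below the critical value $\omega_c=\omega_c(d,q)$, such decay holds by \cite[Theorem~1.2]{DRT}. Two classes of examples follow.
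\begin{enumerate}
\item[(E1)] By monotonicity, every law other than $\delta_0$ with compact support in $[0,\omega_c)$ is admissible.
\item[(E2)] Let $0<\omega_0<\omega_c$ and $K_0<\infty$. The probability in \eqref{eq:H} is a continuous function of finitely many weights. Hence there is a single $K$ such that all laws on $[0,K_0]$ with $\E(\omega_e-\omega_0)^2$ small enough are $K$-admissible.
\end{enumerate}
The laws in (E2) may charge $(\omega_c,\infty)$, so they include models in the Griffiths region.

Let $\P$ be $K$-admissible. The FKG and Harris inequalities give $\bG(x+y)\ge\bG(x)\bG(y)$. Therefore $\xi(x)=-\lim_n\frac1n\log\bG(nx)$ exists and extends to a norm on $\R^d$, with
\begin{equation}\label{eq:xi}
\bG(x)\le\e^{-\xi(x)},\qquad c|x|\le\xi(x)\le C|x|.
\end{equation}
Here $c$ and $C$ depend only on $d,q,K$, by Lemma~\ref{lem:apriori} and the bound $\E\omega_e\ge1/K$. The dual unit ball is $\bB=\{h: h\cdot x\le\xi(x)\text{ for all }x\}$.

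\subsection{The Results}

Set $\alpha=(d-1)/2$ and $\hat x=x/|x|$. The first result needs no smallness of the disorder.

\begin{bigthm}\label{thm:A}
Let $d\ge2$ and let $\P$ be admissible. Then $\partial\bB$ is analytic, with strictly positive curvature, and there is a positive analytic function $\Psi$ on $\mathbb S^{d-1}$ such that
\[
\bG(x)=\Psi(\hat x)\,|x|^{-\alpha}\,\e^{-\xi(x)}\bigl(1+O(|x|^{-1/4})\bigr).
\]
\end{bigthm}

Our main result concerns a single sample.

\begin{bigthm}\label{thm:B}
Let $d\ge4$ and $K\ge1$. There is $\delta=\delta(d,q,K)>0$ such that the following holds for every $K$-admissible law with $\Var(\omega_e)\le\delta$. There is a non-negative field $W^\omega(u,\theta)$, $u\in\Z^d$, $\theta\in\mathbb S^{d-1}$, covariant under translations, such that:
\begin{itemize}
\item $\P$-a.s., as $|x|\to\infty$, uniformly in the direction,
\begin{equation}\label{eq:main}
G^\omega(0,x)=\Psi(\hat x)\,|x|^{-\alpha}\,\e^{-\xi(x)}\Bigl(W^\omega(0,\hat x)\,W^\omega(x,-\hat x)+O\bigl(|x|^{-1/80}\bigr)\Bigr).
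\end{equation}
\item $W^\omega(u,\theta)$ is square-integrable, has mean one, and is a.s.\ continuous in $\theta$.
\item For each $\theta$, $\P$-a.s., $W^\omega(u,\theta)>0$ if and only if $u\in{\rm Cl}_\infty$.
\end{itemize}
\end{bigthm}

By (E2), this applies to the Ising model at every $\beta\in(0,\beta_c)$, for couplings $J_e\in[0,J_{\max}]$ with $\E(J_e-1)^2$ small. The restriction on the dimension cannot be relaxed.

\begin{bigthm}\label{thm:C}
Let $d\in\{2,3\}$ and let $\P$ be admissible, with $\Var(\omega_e)>0$. There is $c>0$ such that, $\P$-a.s., $G^\omega(0,x)\le\e^{-\xi(x)-c|x|}$ for all but finitely many $x$.
\end{bigthm}

If $\omega_e$ is bounded away from zero, the typical inverse correlation length $\xi_{\rm typ}(x)=-\lim_n\frac1n\log G^\omega(0,nx)$ exists by Kingman's theorem. Theorem~\ref{thm:C} gives $\xi_{\rm typ}>\xi$. Theorem~\ref{thm:B} gives $\xi_{\rm typ}=\xi$, because $W^\omega(nx,-\hat x)$ returns to a compact subset of $(0,\infty)$ infinitely often, by ergodicity.

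Three limitations should be pointed out. We do not locate the end of the weak disorder phase. We do not show that \eqref{eq:H} holds all the way to the critical point of the disordered model. The error in \eqref{eq:main} is additive, so the formula gives only an upper bound at those sites $x$ where $W^\omega(x,-\hat x)$ is very small.

Let us relate these results to earlier work. For $q=1$ the averaged model is Bernoulli percolation, and the asymptotics of Theorem~\ref{thm:A} are due to \cite{CI}. We know of no previous sharp asymptotics of $\bG$ for $q>1$, or of $G^\omega$ for any $q$. In the plane, Theorem~\ref{thm:C} is related by duality to the comparison of quenched and averaged surface tensions, studied at low temperature in \cite{Wouts}.

The closest results concern polymers. For directed polymers, factorisation into two endpoint amplitudes goes back to Sinai \cite{Sinai}; see also \cite{Vargas}, and \cite{JL} for the whole weak disorder phase. For random walks in weak random potentials, equality of Lyapunov exponents was proved in \cite{Flury,Zy09} and central limit theorems in \cite{IV12,IV13}. An analogue of \eqref{eq:main} for that model is conjectured in \cite[(3.7)]{IV12}. The polymer analogues of Theorem~\ref{thm:C} are in \cite{Lacoin,Zy13}, and we use their change of measure.

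\subsection{Marked Clusters, Irreducible Pieces and Basic Partition Functions}\label{sub:marks}

We first rewrite the probability of a cluster as a sum of strictly local, non-negative weights. A random-range device in the same spirit was used for the pure model in \cite{OV18}. The one below also localises the dependence on $\omega$.

Let $\mathcal C=(V,E)$ be a finite connected subgraph of $\Z^d$. Closing the edges of $E$ shows that
\begin{equation}\label{eq:cluster}
\phi(\mathcal C\text{ is a cluster})=q^{1-|V|}\prod_{e\in E}\omega_e\cdot\phi(\text{all vertices of $V$ are isolated})
=q^{1-|V|}\prod_{e\in E}\omega_e\prod_{u\in V}\pi_u .
\end{equation}
Here $\pi_u$ is the $\phi$-probability that $u$ is isolated, computed after setting $\omega_e=0$ on all edges touching a vertex of $V$ that precedes $u$ lexicographically. For $r\ge1$, let $\pi_u(r)$ be the same probability under $\phi^1_{\Lambda_r(u)}$. Set $\pi_u(0)=2\pi_*=(1+K)^{-2d}$. Then $\pi_u(r)$ is non-decreasing in $r$, and by \eqref{eq:screen}
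\begin{equation}\label{eq:rho}
0\le\pi_u-\pi_u(r)\le\rho_u(r):=\phi^1_{\Lambda_r(u)}\bigl(u\con\partial\Lambda_r(u)\bigr),\qquad r\ge1 .
\end{equation}
The right-hand side is computed in the unmodified environment. It tends to zero a.s., by Lemma~\ref{lem:apriori}. Thus $\pi_u=\sum_r w_u(r)$, where $r$ runs over $\{*,0,1,2,\dots\}$ and
\[
w_u(*)=w_u(0)=\pi_*,\qquad w_u(r)=\pi_u(r)-\pi_u(r-1)\quad(r\ge1).
\]

A \emph{marked cluster} $\Gamma$ is a graph $\mathcal C$ as above together with marks $(r_u)_{u\in V}$. Its weight is
\[
w^\omega(\Gamma)=q^{1-|V|}\prod_{e\in E}\omega_e\prod_{u\in V}w_u(r_u),
\qquad\text{so that}\qquad G^\omega(0,x)=\sum_{\Gamma\ni0,x}w^\omega(\Gamma).
\]
The \emph{cube} of $u$ is $Q_u=u+[-r_u,r_u]^d$, with $Q_u=\{u\}$ if $r_u=*$. The factor $w_u(r_u)$ depends only on $V\cap Q_u$ and on the weights of the edges inside $Q_u$. The \emph{size} of $\Gamma$ seen from $a$ is the least integer $m\ge1$ such that all the cubes lie in $a+[-m,m]^d$.

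Fix $h\in\partial\bB$ and call $\ell(x)=h\cdot x$ the \emph{level} of $x$. The level of an edge is that of its midpoint. Let $H_u$ be the hyperplane $\{\ell=\ell(u)\}$. A vertex $u\in V$ is a \emph{break point} if $r_u=*$, and $H_u$ meets no cube of another vertex and no edge of $E$ other than those at $u$.

A break point cuts $\Gamma$ into a lower and an upper marked cluster $\Gamma^-,\Gamma^+$, which share only $u$, and
\begin{equation}\label{eq:factor}
w^\omega(\Gamma)=\pi_*^{-1}\,w^\omega(\Gamma^-)\,w^\omega(\Gamma^+).
\end{equation}
The two factors depend only on edges of level $<\ell(u)$ and $>\ell(u)$ respectively.

A \emph{type} is a pair $s=(y,m)$ with $y\in\Lambda_m$. Let $\mathcal N_s(a)$ be the set of marked clusters that contain $a$ and $a+y$, have size $m$ seen from $a$, and have no break point $u$ with $\ell(a)<\ell(u)<\ell(a+y)$. Set
\[
n^\omega_s(a)=\e^{h\cdot y}\sum_{\Gamma\in\mathcal N_s(a)}w^\omega(\Gamma).
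\]
For $\ell(y)>0$ we single out three parts of this sum; they are zero for $\ell(y)\le0$.
\begin{itemize}
\item $g^\omega_s(a)$ is the part in which $a+y$ is a break point and the highest vertex.
\item $\pi_*\bar g^\omega_s(a)$ is the part in which $a$ is a break point and the lowest vertex.
\item $\pi_*f^\omega_s(a)$ is the part in which both conditions hold. These clusters are the \emph{irreducible pieces}.
\end{itemize}
Note that
\begin{equation}\label{eq:local}
f^\omega_s(a)\text{ depends only on the edges inside }\Lambda_m(a)\text{ with level in }\bigl(\ell(a),\ell(a+y)\bigr).
\end{equation}

Write $f^\omega(a,a+y)=\sum_mf^\omega_{(y,m)}(a)$, and similarly for $g,\bar g,n$. Let $t^\omega=\sum_{k\ge0}(f^\omega)^k$, with matrix powers. Cutting at all the break points with level in $(0,\ell(x))$ and using \eqref{eq:factor}, we obtain the exact renewal representation
\begin{equation}\label{eq:renewal}
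\e^{h\cdot x}G^\omega(0,x)=n^\omega(0,x)+\sum_{a,b}g^\omega(0,a)\,t^\omega(a,b)\,\bar g^\omega(b,x).
\end{equation}
In each product, the factors depend on disjoint ranges of levels and are therefore independent.

Averages are written in bold: $\ff_s=\E f_s^\omega(0)$, $\ff(y)=\E f^\omega(0,y)$ and $\bt(z)=\E t^\omega(0,z)=\sum_k\ff^{*k}(z)$. We also set $\bg=\sum_s\E g_s^\omega(0)$, $\bar\bg=\sum_s\E\bar g^\omega_s(0)$ and
\[
\zeta_s(a)=f^\omega_s(a)-\ff_s .
\]

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

\subsection{Three Main Inputs}

The letters $c,C$ denote positive constants whose values may change from line to line. A constant is \emph{uniform} if it depends only on $d,q,K$ and on explicitly named parameters, but not on $h$ or on the $K$-admissible law. The first two inputs are proved in Section~\ref{sec:est}.

\paragraph{Separation of masses.}
\begin{lemma}\label{lem:gap}
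There are uniform constants $\nu>0$ and $C$ such that $\E n^\omega_s(0)\le C\e^{-\nu m}$ for every type $s=(y,m)$.
\end{lemma}

\paragraph{An $\LL_p$-estimate.}
\begin{lemma}\label{lem:Lp}
Let $p\ge2$, $\epsilon>0$ and $\nu_p=\nu/(8p)$. There are uniform constants $\delta(p,\epsilon)>0$ and $C(p)$ such that $\Var(\omega_e)\le\delta(p,\epsilon)$ implies
\begin{equation}\label{eq:Lp}
\|n^\omega_s(0)\|_p\le C(p)\,\e^{-2\nu_pm}
\qquad\text{and}\qquad
\sum_s\e^{\nu_pm}(2m+1)^{d/2}\|\zeta_s(0)\|_p\le\epsilon .
\end{equation}
\end{lemma}

The bounds on $n_s^\omega$ in both lemmas carry over to $f^\omega_s$, $g^\omega_s$ and $\bar g^\omega_s$.

\paragraph{Burkholder's inequality.}
For martingale differences $D_i$ and $p\ge2$, Burkholder's inequality \cite{Bu} and the triangle inequality in $\LL_{p/2}$ give $\|\sum D_i\|_p^2\le C_p^2\sum\|D_i\|_p^2$. The following consequence plays the part of the mixingale bound of \cite{IV13}. Put
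\[
\kappa_s=C_p(2m+1)^{d/2}\|\zeta_s(0)\|_p .
\]

\begin{lemma}\label{lem:chaos}
Fix types $s_j=(y_j,m_j)$ with $\ell(y_j)>0$, $1\le j\le k$. Let $\gamma\in\ell^2((\Z^d)^k)$ vanish unless $\ell(a_{j+1})\ge\ell(a_j+y_j)$ for all $j<k$. Then
\[
\Bigl\|\sum_{a_1,\dots,a_k}\gamma(a_1,\dots,a_k)\prod_{j=1}^k\zeta_{s_j}(a_j)\Bigr\|_p\le\|\gamma\|_{\ell^2}\prod_{j=1}^k\kappa_{s_j}.
\]
\end{lemma}

\begin{proof}
It suffices to treat finitely supported $\gamma$. Write the sum as $\sum_aY_a\zeta_{s_k}(a)$. By \eqref{eq:local}, $Y_a$ depends only on edges of level $<\ell(a)$. Split the sites $a$ into the $(2m_k+1)^d$ classes modulo $2m_k+1$, and list each class in order of non-decreasing level.

Within a class the boxes $\Lambda_{m_k}(a)$ are disjoint. So, by \eqref{eq:local} again, the centred variable $\zeta_{s_k}(a)$ is independent of the family formed by $Y_a$ and all the earlier terms. Each class thus gives a martingale. Burkholder's inequality, followed by Cauchy--Schwarz over the classes, bounds the norm by $\kappa_{s_k}(\sum_a\|Y_a\|_p^2)^{1/2}$. The claim follows by induction on $k$.
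\end{proof}

\subsection{Renewal Theory and Asymptotics of $\bG$}

By Lemma~\ref{lem:gap}, $F(h')=\sum_y\ff(y)\e^{(h'-h)\cdot y}$ is analytic near $h$. Let $h'$ be close to $h$.

If $h'$ is interior to $\bB$, then $\sum_kF(h')^k\le\pi_*^{-1}\sum_x\e^{h'\cdot x}\bG(x)<\infty$ by \eqref{eq:xi}, so $F(h')<1$. Conversely, if $F(h')<1$, then $\sum_x\e^{h'\cdot x}\bG(x)<\infty$ by \eqref{eq:renewal} and Lemma~\ref{lem:gap}, so $h'\in\bB$. Near $h$, the open set $\{F<1\}$ therefore coincides with the interior of $\bB$. In particular $F(h)=1$, and $\ff$ is a probability distribution. Let $v$ be its mean and $\Sigma$ its covariance matrix.

Let $\sfe$ be a unit lattice vector of maximal level. Let $\sfe'$ be $0$, $\sfe$, or a unit lattice vector orthogonal to $\sfe$. Consider the path from $0$ to $4\sfe+\sfe'$ with steps $\sfe,\sfe,\sfe',\sfe,\sfe$, marked $*$ at its ends and $0$ elsewhere. It is an irreducible piece, so $\ff(4\sfe+\sfe')\ge c$. Since $\ff$ lives on $\{\ell>0\}$, it follows that, with uniform constants,
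\begin{equation}\label{eq:nondeg}
h\cdot v\ge c,\qquad \Sigma\ge c\,{\rm Id},\qquad |\hat\ff(\vartheta)|\le1-c|\vartheta|^2\quad\text{on }[-\pi,\pi]^d .
\end{equation}
The same paths show that $\bg,\bar\bg>0$.

Thus $\nabla F(h)=v\ne0$, and the Hessian of $F$ is positive definite. So $\partial\bB$ is analytic and has strictly positive curvature. Its Gauss map has an analytic inverse $\theta\mapsto h(\theta)$. For $h=h(\theta)$ we have $v=|v|\theta$ and $h\cdot\theta=\xi(\theta)$.

\begin{lemma}\label{lem:LLT}
With uniform constants,
\begin{equation}\label{eq:tbound}
\bt(z)\le C(1+|z|)^{-\alpha},\qquad\sum_{|z|\le r}\bt(z)\le Cr\quad(r\ge1).
\end{equation}
If $z$ is within distance $|z|^{1/8}$ of the ray $\R_+v$, then
\begin{equation}\label{eq:tasym}
\bt(z)=\psi\,|z|^{-\alpha}\bigl(1+O(|z|^{-1/4})\bigr),\qquad
\psi=\Bigl(\frac{|v|}{2\pi}\Bigr)^{\alpha}\bigl(\det\Sigma\;\,v\cdot\Sigma^{-1}v\bigr)^{-1/2}.
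\end{equation}
\end{lemma}

\begin{proof}
Put $n=|z|$ and $k_0=n/|v|$, so that $|z-kv|\ge|v||k-k_0|$. By Bernstein's inequality, the terms of $\sum_k\ff^{*k}(z)$ with $|k-k_0|>\sqrt n\log n$ contribute $O(n^{-d})$. For the other terms we use the local limit theorem \cite[Section~2.3]{LaL}:
\[
\ff^{*k}(z)=\frac{\exp\{-(z-kv)\cdot\Sigma^{-1}(z-kv)/2k\}}{(2\pi k)^{d/2}\sqrt{\det\Sigma}}+O\bigl(k^{-(d+1)/2}\bigr).
\]
Its Fourier proof uses only \eqref{eq:nondeg} and a third moment, so the error is uniform. The errors add up to $O(n^{-\alpha-1/2}\log n)$, and the Gaussian terms add up to $O(n^{-\alpha})$.

If $z$ is within $n^{1/8}$ of the ray, the exponent equals $-(k-k_0)^2\,v\cdot\Sigma^{-1}v/2k_0+O(n^{-1/4})$. Summing over $k$ gives \eqref{eq:tasym}. Finally, for $k\ge2r/|v|$ we have $\sum_{|z|\le r}\ff^{*k}(z)\le C\e^{-ck}$, which gives the second bound in \eqref{eq:tbound}.
\end{proof}

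Call $x$ \emph{aligned} if it is within distance $|x|^{1/10}$ of $\R_+v$. Take the expectation of \eqref{eq:renewal}. The terms $n^\omega$, $g^\omega$ and $\bar g^\omega$ have exponential tails, so for aligned $x$
\begin{equation}\label{eq:avg}
\e^{h\cdot x}\bG(x)=\bg\,\bar\bg\,\bt(x)\bigl(1+O(|x|^{-1/4})\bigr).
\end{equation}
Choosing $h=h(\hat x)$ gives the formula of Theorem~\ref{thm:A}, with $\Psi=\bg\bar\bg\psi$.

\begin{remark}\label{rem:tilt}
Let $h=h(\theta)$, and let $h'=h(\theta')$ be close to $h$. We may keep the levels and the pieces defined by $h$, and replace only the factors $\e^{h\cdot y}$ by $\e^{h'\cdot y}$. Since $F(h')=1$, the new step distribution is a probability. Its mean $\nabla F(h')$ has direction $\theta'$. The exponential bounds persist with halved rates. All the arguments of this section therefore apply to the tilted weights.
\end{remark}

In the setting of the remark, $\bg$, $\bar\bg$ and $\psi$ are analytic functions of $h'$. Hence $\Psi$ is analytic, and Theorem~\ref{thm:A} is proved.\qed

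\subsection{Quenched Asymptotics of $t^\omega$}

Now let $d\ge4$, so that $\alpha\ge3/2$. A dyadic decomposition and \eqref{eq:tbound} give the uniform bounds
\begin{equation}\label{eq:bubble}
B:=\sum_z\bt(z)^2\le C,\qquad\sum_{|z|>r}\bt(z)^2\le Cr^{-1/2}\quad(r>0).
\end{equation}
This is the only place where $d\ge4$ is needed. Fix $p=400d$. We assume \eqref{eq:Lp}, with $\epsilon$ so small that the series $\sum_k(C\epsilon)^k$ below converge. The constants $C$ in these series are uniform, so this determines $\delta(d,q,K)$.

Substituting $f^\omega_s=\ff_s+\zeta_s$ gives the fully iterated form of the expansion of \cite{Sinai,IV13}:
\begin{equation}\label{eq:Sinai}
t^\omega(a,b)=\sum_{k\ge0}\ \sum_{s_1,\dots,s_k}\ \sum_{a_1,\dots,a_k}\ \prod_{j=0}^k\bt(z_j)\prod_{j=1}^k\zeta_{s_j}(a_j).
\end{equation}
The \emph{gaps} are $z_0=a_1-a$, $z_j=a_{j+1}-a_j-y_j$ and $z_k=b-a_k-y_k$; the term $k=0$ is $\bt(b-a)$. We call each term a \emph{chain}. The rearrangement is legitimate, since the $\LL_1$-norms of the chains sum to at most $\sum_k(3\ff)^{*k}(b-a)$. This is finite because $3\sum_y\ff(y)\e^{-\lambda\ell(y)}<1$ for large $\lambda$.

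Define $S^+(a)$ by the right-hand side of \eqref{eq:Sinai} with the last factor $\bt(z_k)$ omitted. Define $S^-(b)$ by omitting the first factor $\bt(z_0)$ instead. In both cases the term $k=0$ equals $1$. The \emph{length} of such a one-sided chain is the sum of the norms of its $k$ gaps and of its sizes $m_j$. Let $S^\pm_L$ be the sums over chains of length at most $L$.

Since $\bt$ vanishes on $\{\ell<0\}$, Lemma~\ref{lem:chaos} applies to all these series. Together with \eqref{eq:Lp} and \eqref{eq:bubble}, it gives $\|t^\omega(a,b)\|_p\le C$ and $\|S^\pm\|_p\le C$. Clearly $\E S^\pm=1$.

A chain of length more than $L$ has either $\sum m_j>L/2$ or a gap longer than $L/2k$. In the first case we gain a factor $\e^{-\nu_pL/2}$ from \eqref{eq:Lp}. In the second case the squared $\ell^2$-norm of the coefficients is at most $CkB^{k-1}(L/2k)^{-1/2}$. Hence
\begin{equation}\label{eq:trunc}
\|S^\pm-S^\pm_L\|_p\le\sum_{k\ge1}(C\epsilon)^kL^{-1/4}\le CL^{-1/4}.
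\end{equation}

\begin{theorem}\label{thm:t}
Let $x$ be aligned, $n=|x|$ and $L=n^{1/10}$. For all $a\in\Lambda_L$ and $b\in\Lambda_L(x)$,
\[
\bigl\|t^\omega(a,b)-\bt(x)S^+(a)S^-(b)\bigr\|_{p/2}\le Cn^{-\alpha-1/40}.
\]
\end{theorem}

\begin{proof}
We may take $n$ large. Say that a chain in \eqref{eq:Sinai} \emph{splits} if, for some $i$, the parts before and after the gap $z_i$ both have length at most $L$.

In that case $z_i=x+O(L)$, so $i$ is unique, and $\bt(z_i)=\bt(x)(1+O(n^{-1/4}))$ by \eqref{eq:tasym}. Split chains correspond bijectively to pairs of one-sided chains of length at most $L$. By Lemma~\ref{lem:chaos}, their sum differs from $\bt(x)S_L^+(a)S_L^-(b)$ in $\LL_p$ by at most
\[
Cn^{-\alpha-1/4}\sum_k(k+1)(C\epsilon)^k .
\]

Consider the chains which do not split. Those with $\sum m_j>L/2$ contribute at most $C\e^{-\nu_pL/2}$. In any other such chain, the longest gap $z_i$ has norm at least $n/(2k+2)$, so $\bt(z_i)\le C(k+1)^\alpha n^{-\alpha}$. Since the chain does not split at $i$, a second gap is longer than $L/2k$. For fixed types, a chain is determined by its gaps other than $z_i$. The squared $\ell^2$-norm of the coefficients is therefore at most
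\[
C(k+1)^{2\alpha+2}\,n^{-2\alpha}\,B^{k-1}(L/2k)^{-1/2}.
\]
By Lemma~\ref{lem:chaos}, these chains contribute at most $Cn^{-\alpha}L^{-1/4}$. Finally, replace $S^\pm_L$ by $S^\pm$ using \eqref{eq:trunc} and H\"older's inequality.
\end{proof}

\subsection{The Random Amplitudes}

For $h=h(\theta)$, define
\[
W^+(u,\theta)=\frac1{\bg}\sum_sg^\omega_s(u)\,S^+(u+y),\qquad
W^-(u,\theta)=\frac1{\bar\bg}\sum_sS^-(u-y)\,\bar g^\omega_s(u-y).
\]
These series converge in $\LL_{p/2}$. They have mean one, because the two factors in each term are independent.

In \eqref{eq:renewal}, the term $n^\omega(0,x)$ and the boundary pieces of size more than $L$ contribute $O(\e^{-cL})$ in $\LL_{p/4}$, by \eqref{eq:Lp}. We apply Theorem~\ref{thm:t} to the other terms and divide by \eqref{eq:avg}. For aligned $x$, uniformly in $\theta$, this gives
\begin{equation}\label{eq:LpOZ}
\Bigl\|\frac{G^\omega(0,x)}{\bG(x)}-W^+(0,\theta)W^-(x,\theta)\Bigr\|_{100d}\le C|x|^{-1/40}.
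\end{equation}

\paragraph{Identification.}
Let $x_n\to\infty$ at bounded distance from the ray $\R_+\theta$. The variable $W^-(x_n,\theta)$ has mean one and is approximated in $\LL_{p/2}$, uniformly in $n$, by functions of the edges near $x_n$. So \eqref{eq:LpOZ} implies
\begin{equation}\label{eq:weak}
G^\omega(u,u+x_n)/\bG(x_n)\longrightarrow W^+(u,\theta)\qquad\text{weakly in }\LL_2 .
\end{equation}
In particular $W^+\ge0$. In the same way, $G^\omega(u-x_n,u)/\bG(x_n)$ converges weakly to $W^-(u,\theta)$. Since $G^\omega$ is symmetric, $W^-(u,\theta)=W^+(u,-\theta)$ a.s. We set $W^\omega=W^+$.

Take $\theta=\hat x$ in \eqref{eq:LpOZ}. The ratio $G^\omega(0,x)/\bG(x)$ is bounded in $\LL_{100d}$, so by Theorem~\ref{thm:A} the estimate remains true with $\bG(x)$ replaced by $\Psi(\hat x)|x|^{-\alpha}\e^{-\xi(x)}$. The difference then exceeds $|x|^{-1/80}$ with probability at most $C|x|^{-5d/4}$. This is summable over $\Z^d$, and \eqref{eq:main} follows from the Borel--Cantelli lemma.

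\paragraph{Continuity.}
Let $\theta'$ be close to $\theta$. By \eqref{eq:weak}, $W^\omega(0,\theta')$ does not depend on the pieces used to construct it, so we may construct it as in Remark~\ref{rem:tilt}. Each chain of length at most $L\le|\theta-\theta'|^{-1}$ is then multiplied by a deterministic factor $1+O(L|\theta-\theta'|)$. Each $g_s^\omega$ is multiplied by $\e^{(h'-h)\cdot y}$. By Lemma~\ref{lem:chaos} and \eqref{eq:trunc},
\[
\|W^\omega(0,\theta)-W^\omega(0,\theta')\|_{p/2}\le C\bigl(L|\theta-\theta'|+L^{-1/4}\bigr).
\]
For $L=|\theta-\theta'|^{-4/5}$ this is $O(|\theta-\theta'|^{1/5})$. Since $p/10>d-1$, Kolmogorov's criterion gives a continuous version. Formula \eqref{eq:main} involves only countably many directions, so it holds for this version.

\paragraph{Positivity.}
Put $x_n'=x_n+u-u'$. We have
\[
G^\omega(u,u+x_n)\ge G^\omega(u,u')\,G^\omega(u',u'+x'_n),\qquad \bG(x'_n)\ge\bG(x_n)\,\bG(u-u').
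\]
Passing to weak limits in \eqref{eq:weak},
\[
W^\omega(u,\theta)\ge G^\omega(u,u')\,\bG(u-u')\,W^\omega(u',\theta).
\]
Hence $\{u:W^\omega(u,\theta)>0\}$ is a union of clusters of $\{e:\omega_e>0\}$. By \eqref{eq:weak}, it contains no finite cluster. It is a.s.\ non-empty, by ergodicity and $\E W^\omega=1$. So it equals ${\rm Cl}_\infty$, and Theorem~\ref{thm:B} is proved.\qed

\section{Proof of Theorem~\ref{thm:C}}

In this section $d\le3$, $h\in\partial\bB$ is fixed, and constants may depend on $h$ and $\P$. Lemma~\ref{lem:Lp} is not used. Put $\bar\omega_e=\omega_e-\E\omega_e$, and let $Z_n(a)=\sum_b(f^\omega)^n(a,b)$, which has mean one.

\subsection{The Bias Along a Cluster}

For a function $X$ of the environment, let $\mathcal DX=\sum_e\E[\bar\omega_eX]$. The operator $\mathcal D$ obeys the Leibniz rule on products of functions of disjoint sets of edges. Also $|\mathcal Df^\omega_s|\le Cm^d\,\ff_s$, and similarly for $g,\bar g,n$.

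\begin{lemma}\label{lem:mu}
$\mu:=\sum_s\mathcal Df^\omega_s(0)>0$.
\end{lemma}

\begin{proof}
Let $I(\varepsilon)=\sum_x\e^{(1-\varepsilon)h\cdot x}\,\mathcal DG^\omega(0,x)$. As $\varepsilon\downarrow0$, we have $1-F((1-\varepsilon)h)\sim\varepsilon\,h\cdot v$. By \eqref{eq:renewal} and the Leibniz rule,
\[
\varepsilon^2I(\varepsilon)\longrightarrow\mu\,\bg\,\bar\bg/(h\cdot v)^2 .
\]
It remains to show that $I(\varepsilon)\ge c\varepsilon^{-2}$.

Fix an edge $e$ and all the other weights. Let $G_1$ and $G_0$ be the $\phi$-probabilities of $\{0\con x\}$ given that $e$ is open, respectively closed. They do not depend on $\omega_e$; if $\omega_e=0$, define them using any positive value. Moreover, $\phi(e\text{ open})=\lambda\omega_e/(1+\lambda\omega_e)$ for some $\lambda\in[1/q,1]$ independent of $\omega_e$. Hence $\partial G^\omega(0,x)/\partial\omega_e\ge c(G_1-G_0)$.

By FKG, $G_1-G_0\ge\phi(e\text{ is open and pivotal for }0\con x)$, whatever the value of $\omega_e$. Therefore
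\[
\mathcal DG^\omega(0,x)\ge c\Var(\omega_e)\sum_e\E\,\phi(e\text{ is open and pivotal for }0\con x).
\]
In \eqref{eq:renewal}, every irreducible piece which consists of a single edge is pivotal, and the single edge in direction $\sfe$ has positive averaged weight. Summing over the position of such a piece gives $I(\varepsilon)\ge c\,(1-F((1-\varepsilon)h))^{-2}$.
\end{proof}

\subsection{Detecting the Cluster}

Set $\tau(z)=\ell(z)/\ell(v)$ and $z^\perp=z-\tau(z)v$. We identify edges with their midpoints.

\begin{lemma}\label{lem:detect}
Let $\varepsilon>0$. For all large $n$ there is an event $\mathcal A$, depending only on edges with $\tau(e)\in[n/4,3n/4]$, such that $\P(\mathcal A)\le\varepsilon$ and $\E[Z_n(a)\mathbf 1_{\mathcal A^c}]\le\varepsilon$ for all $|a|\le\sqrt{dn}$.
\end{lemma}

\begin{proof}
As in \cite{Lacoin}, we use a quadratic form. Let $b=(\log n)^{1/10}$, and let $\mathcal T$ be the set of edges with $\tau(e)\in[n/4,3n/4]$ and $|e^\perp|\le b\sqrt n$. Put $A(e,e')=1/\tau(e'-e)$ if
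\[
e,e'\in\mathcal T,\qquad\tau(e'-e)\ge\sqrt n,\qquad|(e'-e)^\perp|\le b\sqrt{\tau(e'-e)},
\]
and $A(e,e')=0$ otherwise. Let $T=\sum_{e,e'}A(e,e')\bar\omega_e\bar\omega_{e'}$. Since $d\le3$,
\begin{equation}\label{eq:Asq}
|\mathcal T|\le Cb^2n^2,\qquad\max_e\sum_{e'}\bigl(A(e,e')+A(e',e)\bigr)^2\le Cb^2\log n .
\end{equation}
Thus $\E T^2\le Cb^4n^2\log n$, and $T/(n\log n)\to0$ in $\P$-probability. We show that $T/(n\log n)\to\mu^2/4$ in probability under $Z_n(a)\,{\rm d}\P$, uniformly in $a$. By Lemma~\ref{lem:mu}, the event $\mathcal A=\{T\ge\mu^2n\log n/8\}$ is then as required.

The law $Z_n(a)\,{\rm d}\P$ can be sampled as follows. Draw i.i.d.\ types $s_1,\dots,s_n$ with law $(\ff_s)$, and let $X_i=a+y_1+\dots+y_i$. Let $\Delta_i$ be the edge set which \eqref{eq:local} associates with $f^\omega_{s_i}(X_{i-1})$. On these disjoint sets, draw the weights independently with densities $f^\omega_{s_i}(X_{i-1})/\ff_{s_i}$. Outside $\Delta=\bigcup_i\Delta_i$, use $\P$. The variables $Y_i=\sum_{e\in\Delta_i}\bar\omega_e$ are i.i.d.\ with mean $\mu$. They satisfy $|Y_i|\le K|\Delta_i|\le Cm_i^d$, so they have all moments.

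By \eqref{eq:Asq}, the part of $T$ with no edge in $\Delta$ has second moment at most $Cb^4n^2\log n$. The part with exactly one edge in $\Delta$ has second moment at most $Cb^2\log n$ times the second moment of $|\Delta|$, which is $O(n^2)$. Both parts are negligible.

For the remaining part, note that with probability tending to one, for all $i<j\le n$,
\[
\max_k m_k\le\log^2n,\quad|X_j-X_i-(j-i)v|\le\sqrt{j-i}\,\log^2n,\quad\max_k|X_k-kv|\le\sqrt{bn}.
\]
Assume this, and let $e\in\Delta_i$, $e'\in\Delta_j$. Then $A(e,e')=0$ unless $j-i\ge\sqrt n/2$, in which case $\tau(e'-e)=(1+o(1))(j-i)$. Call such a pair $(i,j)$ \emph{exceptional} in any of these cases:
\begin{itemize}
\item $i$ or $j$ is within $n^{2/3}$ of $\{n/4,3n/4\}$;
\item $j-i\le2\sqrt n$;
\item $|X_j-X_i-(j-i)v|>\sqrt{b(j-i)}$.
\end{itemize}
For all other pairs, $A(e,e')=(1+o(1))\mathbf 1_{(i,j)\in J}/(j-i)$, where $J=\{(i,j):i\ge n/4,\ j\le3n/4,\ j-i\ge\sqrt n\}$.

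By the Chebyshev and Cauchy--Schwarz inequalities, the sum of $|\Delta_i||\Delta_j|/(j-i)$ over exceptional pairs has mean $O(n+b^{-1/2}n\log n)$. The same sum over all $i<j$ has mean $O(n\log n)$. Hence, in probability,
\[
T=\sum_{(i,j)\in J}\frac{Y_iY_j}{j-i}+o(n\log n).
\]
The last sum has mean $(\mu^2/4+o(1))\,n\log n$ and variance $O(n\log^2n)$.
\end{proof}

\subsection{Fractional Moments}

Let $0\le r<n$. Write $Z_{kn+r}(0)=\sum_{\mathbf u}Z(\mathbf u)$, where $\mathbf u=(u_1,\dots,u_k)\in(\Z^d)^k$ and $u_0=0$. Here $Z(\mathbf u)$ collects the terms in which, for each $j\le k$, the position after $jn$ pieces lies in the cell $jnv+\sqrt n(u_j+[0,1)^d)$.

Fix a large $D$. For $0\le j<k$, call block $j$ \emph{straight} if $|u_{j+1}-u_j|\le D$. For a straight block, let $\mathcal A_j$ be the translate of $\mathcal A$ by a lattice point of the $j$th cell. Put $\chi_j=\varepsilon$ on $\mathcal A_j$ and $\chi_j=1$ otherwise. For the other blocks, put $\chi_j=1$. Then $\E\chi_j^{-1}\le2$.

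For large $n$, the event $\mathcal A_j$ depends only on levels strictly between those of the $j$th and the $(j+1)$th cell. Levels increase along every sequence of pieces. So, whenever $\E Z(\mathbf u)>0$, the $\chi_j$ are independent, and each term of $\E[Z(\mathbf u)\prod_j\chi_j]$ factorises over the blocks. By Cauchy--Schwarz,
\[
\E\sqrt{Z(\mathbf u)}\le2^{k/2}\,\E\Bigl[Z(\mathbf u)\prod_j\chi_j\Bigr]^{1/2}\le\prod_{j=0}^{k-1}\sqrt{2\gamma(u_{j+1}-u_j)} .
\]
Here $\gamma(u)=2\varepsilon$ for $|u|\le D$, by Lemma~\ref{lem:detect}. For $|u|>D$ we take $\gamma(u)=C\e^{-c|u|}$, by Bernstein's inequality, with constants independent of $n$.

Choose $D$, then $\varepsilon$, then $n$, so that $\sum_u\sqrt{2\gamma(u)}\le1/2$. It follows that $\E\sqrt{Z_k(0)}\le C\e^{-ck}$ for all $k$. Consequently,
\[
\E\sqrt{t^\omega(0,z)}\le\sum_k\min\Bigl\{C\e^{-ck},\sqrt{\ff^{*k}(z)}\Bigr\}\le C\e^{-c|z|}.
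\]
By \eqref{eq:renewal} and Lemma~\ref{lem:gap}, $\E\sqrt{G^\omega(0,x)}\le C\e^{-h\cdot x/2-c|x|}$ for all $x$.

If $h=h(\theta)$, then $h\cdot x\ge\xi(x)-c|x|$ for $\hat x$ near $\theta$. Covering the sphere by finitely many such neighbourhoods gives $\E\sqrt{G^\omega(0,x)}\le C\e^{-\xi(x)/2-c|x|}$, with a smaller $c$. Markov's inequality and the Borel--Cantelli lemma finish the proof.\qed

\section{Proof of Lemmas~\ref{lem:gap} and~\ref{lem:Lp}}\label{sec:est}

All constants in this section are uniform.

\subsection{Preliminaries}

The second part of the next lemma is what allows us to treat locally ordered regions. It shows that $\rho_u(r)$ decays at a positive rate outside an event whose exponential cost is as large as we wish.

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item[(i)] Under $\E\phi$, the cluster of $0$ has at least $n$ vertices with probability at most $C\e^{-cn}$. Also, $\E\rho_0(r)\le C\e^{-cr}$.
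\item[(ii)] For every $A$ there are $\varepsilon>0$ and $r_0$ such that, for $r\ge r_0$,
\[
\rho_u(r)\le\e^{-\varepsilon r}+\rho'_u(r),\qquad\E\rho'_u(r)\le\e^{-Ar},
\]
where $\rho'_u(r)\ge0$ depends only on the edges inside $\Lambda_r(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b$ be as in \eqref{eq:H}, and suppose the cluster has $n>|\Lambda_{2b}|$ vertices. The points $z\in b\Z^d$ for which $\Lambda_b(z)$ meets the cluster form a connected subset of $b\Z^d$. This set contains $0$ and has at least $n/|\Lambda_b|$ elements, and ${\rm Cr}_b(z)$ occurs at each of them.

Among any $k$ points of $b\Z^d$, at least $5^{-d}k$ have disjoint boxes $\Lambda_{2b}(z)$. We dominate by the wired measure in each of these boxes and use the independence of the weights. The probability that some connected set of $k$ points containing $0$ is entirely crossed is then at most $(C(d)\varepsilon_d^{5^{-d}})^k$. Fix $\varepsilon_d$ so that this is at most $2^{-k}$.

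For $r\ge6b$, the same proof applies under $\E\phi^1_{\Lambda_r}$ to the cluster $\mathcal C'$ of $0$ formed by the open edges inside $\Lambda_{r/2}$. This gives the bound on $\E\rho_0(r)$.

(ii) Put $\rho'_0(r)=\phi^1_{\Lambda_r}(|\mathcal C'|\ge Mr)$, with $M$ so large that its mean is at most $\e^{-Ar}$. Explore the cluster of $0$ one generation at a time, in order of graph distance inside the cluster. Suppose $0\con\partial\Lambda_r$ and $|\mathcal C'|<Mr$. Then at least $r/5$ of the first $\lfloor r/2\rfloor$ generations have at most $4M$ vertices and a non-empty successor. Whatever $\omega$ is, a generation with at most $4M$ vertices is the last one with conditional probability at least $(1+K)^{-8dM}$. So this event has probability at most $\e^{-\varepsilon r}$.
\end{proof}

Next we compare boundary conditions for exponentially unlikely events. Screening by a layer without crossings is a standard route to ratio mixing; compare \cite{Al}. Here the layer is chosen according to $\omega$. For a large integer $N$ and a set $D$, let $D^+$ be the set of sites within sup-distance $N^{3/4}$ of $D$.

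\begin{lemma}\label{lem:mix}
Let $N$ be large and $D\subset\{\xi\le2N\}$. If $A$ is increasing and depends only on the edges inside $D$, then
\[
\E\phi^1_{D^+}(A)\le\e^{\sqrt N}\,\E\phi(A)+\e^{-2N}.
\]
\end{lemma}

\begin{proof}
Let $b=\lceil\log^2N\rceil$. Call $z\in b\Z^d$ \emph{bad} if $\phi^1_{\Lambda_{2b}(z)}({\rm Cr}_b(z))>N^{-d-1}$. By Lemma~\ref{lem:apriori}(i), this has probability at most $\e^{-cb}$. So $D^+$ contains $N$ or more bad points with probability at most $(CN^d\e^{-cb})^{5^{-d}N}\le\e^{-2N}$.

Suppose it contains fewer. The layers
\[
\{z\in b\Z^d:|{\rm dist}_\infty(z,D)-4bj|\le b\},\qquad1\le j\le N^{3/4}/(8b),
\]
are disjoint, so one of them has at most $CbN^{1/4}$ bad points. Let $A'$ be the event that ${\rm Cr}_b(z)$ fails at every point $z$ of this layer. The corresponding boxes $\Lambda_{2b}(z)$ lie in $D^+\setminus D$, and $A'$ implies $D\not\con\partial D^+$.

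Condition on the edges inside $D$ and apply FKG. At each bad point, use the lower bound obtained by closing all the edges of its box. This gives
\[
\phi^1_{D^+}(A'\mid A)\ge(1-N^{-d-1})^{CN^d}(1+K)^{-Cb^{d+1}N^{1/4}}\ge\e^{-\sqrt N}.
\]
On the other hand, $\phi^1_{D^+}(A\cap A')\le\phi(A)$ by \eqref{eq:screen}.
\end{proof}

\subsection{Skeletons and the $\LL_p$-Estimate}

We use a tree skeleton in the manner of \cite{CIV08}. Let $\xi_1$ be the $\xi$-length of a lattice edge, and let $U(y)=\{z:\xi(z-y)\le N+C_1N^{3/4}\}$, with $C_1$ a large constant. Let $\mathcal C$ be the cluster of $0$, and put $x_0=0$. Given $x_0,\dots,x_{j-1}$, set
\[
U_j=\bigcup_{i<j}U(x_i),\qquad D_j(y)=\{z\notin U_j:\xi(z-y)\le N+\xi_1\}.
\]
A vertex $y\in\mathcal C\setminus U_j$ is a \emph{candidate with parent $i<j$} if it is adjacent to $U(x_i)$ and is connected inside $D_j(y)$ to some $z$ with $\xi(z-y)\ge N$. Let $x_j$ be a candidate with the smallest possible parent, with ties broken by a fixed rule. Stop when there is no candidate. The result is a tree with, say, $n(\mathcal C)$ edges. Given $\eta\in(0,1/3)$ and $N$ large, it has the following properties.
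\begin{enumerate}
\item[(S1)] Each edge of the tree has $\xi$-length at most $(1+\eta)N$.
\item[(S2)] Each vertex of $\mathcal C$ is within $\xi$-distance $3N$ of some $x_i$. Indeed, follow an open path from $0$ to a vertex outside $\bigcup_iU(x_i)$. The site just after its last visit to this union is not a candidate, so the rest of the path stays within distance $N$ of that site.
\item[(S3)] There are at most $(CN^d)^n$ possible sequences $(x_1,\dots,x_n)$. Indeed, the set of candidates with a given parent shrinks as $j$ grows. The sequence of parents is thus non-decreasing, which leaves at most $4^n$ choices for it.
\end{enumerate}

\begin{lemma}\label{lem:skel}
Let $\eta\in(0,1/3)$ and $N\ge N_0(\eta)$. Then, for all $n\ge0$,
\begin{equation}\label{eq:skel}
\bigl\|\phi\bigl(n(\mathcal C)\ge n\bigr)\bigr\|_p\le2\e^{-(1-\eta)Nn}
\end{equation}
holds with $p=1$. It holds with any given $p$ if $\Var(\omega_e)\le\delta(N,p)$.
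\end{lemma}

\begin{proof}
Fix a possible sequence $(x_1,\dots,x_n)$, and let $D_j=D_j(x_j)$. Let $A_j$ be the event that $x_j$ is connected inside $D_j$ to $\xi$-distance $N$. If $C_1$ is large, the sets $D_j^+$ are disjoint. Hence
\[
\phi\Bigl(\bigcap_jA_j\Bigr)\le\prod_j\phi^1_{D_j^+}(A_j),
\]
and the factors are independent under $\P$. By \eqref{eq:xi}, $\E\phi(A_j)\le CN^d\e^{-N}$. By Lemma~\ref{lem:mix}, each factor has mean at most $\e^{-N+2\sqrt N}$.

Up to translation, the factors belong to a finite family of continuous functions of finitely many weights in $[0,K]$. This family depends only on $d,q,K,N$. By uniform continuity, if $\Var(\omega_e)\le\delta(N,p)$, each factor has $\LL_p$-norm at most $2\e^{-N+2\sqrt N}$. In both cases, \eqref{eq:skel} follows from (S3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Lp}, given Lemma~\ref{lem:gap}]
By (S1) and (S2), $0\con y$ implies $(1+\eta)N\,n(\mathcal C)\ge\xi(y)-3N$. Apply Lemma~\ref{lem:skel} with exponent $2p$. For small variance,
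\[
\|n^\omega_s(0)\|_{2p}\le\e^{h\cdot y}\|G^\omega(0,y)\|_{2p}\le C(\eta)\,\e^{2\eta\xi(y)}\le C(\eta)\,\e^{C\eta m}.
\]
We interpolate with Lemma~\ref{lem:gap}, using $\|X\|_p\le\|X\|_1^{1/(2p-1)}\|X\|_{2p}^{1-1/(2p-1)}$. For $\eta$ small, depending on $\nu$ and $p$, this gives the first bound in \eqref{eq:Lp}.

It follows that there is a uniform $m_0(p,\epsilon)$ such that the types with $m>m_0$ contribute at most $\epsilon/2$ to the sum in \eqref{eq:Lp}. The other $f^\omega_s(0)$ are linear combinations, with bounded coefficients, of finitely many weights $w^\omega(\Gamma)$. These are continuous functions of $\omega$ which depend neither on $\P$ nor on $h$. So the contribution of these types is at most $\epsilon/2$ once the variance is small enough.
\end{proof}

\subsection{Separation of Masses}

Let $\mathbf P$ be the joint law of $\omega$ and of the marked cluster $\Gamma$ of $0$, so that $\mathbf P(\Gamma)=\E w^\omega(\Gamma)$. Given $\omega$ and $\mathcal C=(V,E)$, the marks are independent. By \eqref{eq:rho},
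\begin{equation}\label{eq:marktail}
\mathbf P(r_u=r\mid\omega,\mathcal C)\le C\rho_u(r-1),\qquad r\ge2 .
\end{equation}
Together with Lemma~\ref{lem:apriori}(i), this shows that the size of $\Gamma$ is at least $m$ with probability at most $C\e^{-cm}$.

Let $\mathcal N$ be the event that $x\in V$ and that there is no break point $u$ with $0<\ell(u)<\ell(x)$. It suffices to prove that
\begin{equation}\label{eq:target}
\mathbf P(\mathcal N)\le C\e^{-\ell(x)-c|x|}.
\end{equation}
Indeed, Lemma~\ref{lem:gap} for the type $(x,m)$ follows from the size bound if $|x|\le c'm$ with $c'$ small, and from \eqref{eq:target} otherwise.

By \eqref{eq:xi}, we may assume that $L:=\ell(x)\ge\xi(x)/2$ and that $L$ is large. Fix $\eta=10^{-3}$ and a large $N\ge N_0(\eta)$. Put $\lambda=\sum_i|h_i|$, so that $c\le\lambda\le C$.

\paragraph{Step 1: at most levels the cluster is thin.}
By Lemma~\ref{lem:skel}, the event $n(\mathcal C)>(1+3\eta)L/N$ has probability at most $2\e^{-(1+\eta)L}$, and we discard it. By (S2), we then have $|V|\le A_1L$ for a constant $A_1$.

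Let the \emph{trunk} be a path in the tree from $0$ to a vertex within $\xi$-distance $3N$ of $x$. Let $l_1,\dots,l_k$ be its level increments. Then $|l_i|\le(1+\eta)N$ and $\sum l_i\ge L-3N$, so
\[
\sum_{i\le k}\bigl((1+\eta)N-l_i\bigr)+(1+\eta)N\bigl(n(\mathcal C)-k\bigr)\le5\eta L+3N .
\]
Call a tree vertex \emph{irregular} if it is off the trunk, is an end of the trunk, or is an endpoint of a step with $l_i<N/2$. By the last display, there are at most $20\eta L/N+14$ irregular vertices. Call $a\in(0,L)$ \emph{regular} if no irregular vertex has its level in $[a-5N,a+5N]$. The levels which are not regular have total length at most $L/4$.

Let $a$ be regular. Then $2N<a<L-2N$. Every tree vertex with level in the window $[a-5N,a+5N]$ is on the trunk, and both trunk steps at it go up by at least $N/2$. The trunk cannot jump over the window, nor enter it from above. So these vertices are consecutive, and there are at most $21$ of them. By (S1) and (S2),
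\begin{equation}\label{eq:thin}
\operatorname{diam}\{u\in V:|\ell(u)-a|\le2N\}\le C_2N .
\end{equation}

\paragraph{Step 2: most levels avoid the large cubes.}
Let $R\ge C_2N$ be a large integer. Call $a$ \emph{covered} if $|a-\ell(u)|\le3\lambda r_u$ for some $u\in V$ with $r_u\ge R$. Suppose that the covered levels have total length more than $L/4$. By Vitali's covering lemma, there are then vertices with marks at least $R$ and with disjoint cubes, whose marks add up to at least $2c_1L$. Here $c_1=1/(144\lambda)$.

Apply Lemma~\ref{lem:apriori}(ii), with $A$ chosen below. By \eqref{eq:marktail}, we can colour each mark $r\ge R$ blue or red, independently given $(\omega,\mathcal C)$, so that
\[
\mathbf P(r_u=r,\text{ blue}\mid\omega,\mathcal C)\le C\e^{-\varepsilon(r-1)},\qquad
\mathbf P(r_u=r,\text{ red}\mid\omega,\mathcal C)\le C\rho'_u(r-1).
\]
In the family found above, the marks of one of the two colours add up to at least $c_1L$.

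For red, we sum over the at most $\e^{C(d)A_1L}$ possible sets $V$, bounding the $\phi$-probability of each by $1$. The variables $\rho'$ attached to disjoint cubes are independent. So this case has probability at most
\[
\e^{C(d)A_1L}\,\e^{-Ac_1L/2}\Bigl(1+C\sum_{r\ge R}\e^{Ar/2-A(r-1)}\Bigr)^{A_1L}\le\e^{-2L},
\]
if $A$ and then $R$ are large. The choice of $A$ fixes $\varepsilon$.

For blue, the exponential Chebyshev inequality bounds the conditional probability given $(\omega,\mathcal C)$ by
\[
\e^{-\varepsilon c_1L/2}\Bigl(1+C\sum_{r\ge R}\e^{\varepsilon r/2-\varepsilon(r-1)}\Bigr)^{A_1L}\le\e^{-\varepsilon c_1L/4},
\]
if $R$ is large. This is to be multiplied by $\mathbf P(x\in V)\le\e^{-L}$. Both cases comply with \eqref{eq:target}, and we discard them. From now on $R$ is fixed.

\paragraph{Step 3: creating break points.}
Let $\mathcal N'$ be what remains of $\mathcal N$, and let $\Gamma\in\mathcal N'$. Call $a$ \emph{crowded} if more than $64\lambda RA_1$ vertices of $V$ have level within $4\lambda R$ of $a$. Since $|V|\le A_1L$, the crowded levels have total length at most $L/8$.

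Hence there are $M=\lfloor c_2L\rfloor$ levels $a_i\in(0,L)$, at mutual distance at least $25\lambda R$, which are regular, not covered and not crowded. For each of them choose $z_i\in V$ with $|\ell(z_i)-a_i|\le\lambda$. All these choices are made by a fixed rule. By \eqref{eq:thin}, every edge of $E$ that meets $H_{z_i}$ lies inside $\Lambda_R(z_i)$.

Recall that $\sfe$ is a unit lattice vector of maximal level. The \emph{surgery} at $z=z_i$ consists of three operations.
\begin{enumerate}
\item Delete the vertices and edges of $\mathcal C$ that meet $H_z$.
\item Add all the vertices and edges of $\Lambda_R(z)$ that do not meet $H_z$. Add also $z$ and the two edges $\{z,z\pm\sfe\}$.
\item Mark $z$ with $*$. Mark with $0$ all other vertices in the slab $\{|\ell-\ell(z)|\le2\lambda R\}$.
\end{enumerate}
The part of $\Lambda_R(z)$ strictly above $H_z$ is connected, since each of its sites is joined to a fixed highest corner by a path of non-decreasing level. The same holds below $H_z$. Every surviving vertex of $\mathcal C$ is still joined to one of these two parts. So the new graph is connected, and it contains $0$ and $x$.

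Since $a_i$ is not covered, the old marks in the slab are all $*$ or less than $R$. For the same reason, the cube of a vertex outside the slab stays at level distance more than $\lambda R$ from $z$. Such a cube meets neither $\Lambda_R(z)$ nor $H_z$. In particular, $z$ becomes a break point.

Perform the surgery at $k$ of the $M$ points, and call the result $\Gamma'$. Each surgery changes a bounded number of vertices, edges and marks. The factors $w_u(r_u)$ of the vertices outside the slabs are unchanged, and they do not depend on the weights inside the boxes $\Lambda_R(z_i)$. Using $w_u\le1$, $\omega_e\le K$ and $\E\omega_e\ge1/K$, we obtain
\[
\mathbf P(\Gamma')\ge c^k\,\mathbf P(\Gamma).
\]

It remains to count preimages. Nothing changes at level distance more than $3\lambda R$ from the chosen points, and $\Gamma$ has no break point with level in $(0,L)$. So the break points of $\Gamma'$ with level in $(0,L)$ form $k$ well separated groups. Each group has bounded cardinality and contains exactly one chosen point. Once these points are known, $\Gamma$ is determined by the old graph in each box and the old marks in each slab. The latter are boundedly many and take boundedly many values. Thus $\Gamma'$ arises from at most $C^k$ pairs formed by some $\Gamma\in\mathcal N'$ and a choice of $k$ points. It follows that
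\[
\binom Mk\,c^k\,\mathbf P(\mathcal N')\le C^k\,\bG(x)\le C^k\e^{-L}.
\]
Take $k=\lfloor c_3M\rfloor$ with $c_3$ small, and use $\binom Mk\ge(M/k)^k$. Then $\mathbf P(\mathcal N')\le\e^{-L-k}$. This proves \eqref{eq:target}, and with it Lemma~\ref{lem:gap}.\qed

\end{document}
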